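# Strongly regular Cayley graphs on abelian groups whose order has three odd prime divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a primitive strongly regular Cayley graph on an abelian group of odd order with at least three prime divisors is of Latin or negative Latin square type, with parameters on a short explicit list. If some prime $p\ge5$ divides the order but $p^3$ does not, the graph or its complement comes from a translation net. For even order with three odd prime divisors, the odd part of the order is a square. A construction shows that the list is exact for a large class of orders. We also show that regular two-weight codes over finite Frobenius rings have prime-power order.

## 1. Introduction

Let $G$ be an abelian group of order $v$. A set $D=-D\subseteq G\setminus\{0\}$ is a *partial difference set* (PDS) if its Cayley graph is strongly regular. It is *primitive* if the graph and its complement are connected. The nontrivial characters then take two values on $D$, say $\theta>0$ and $\tau<-1$.

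For integers $\nu,r$, say that $D$ has **type $(\nu,r)$** if $v=\nu^2$, $|D|=r(\nu-1)$, and $\chi(D)\in\{-r,\nu-r\}$ for all nontrivial $\chi$. This is *Latin square type* if $\nu>0$ and *negative Latin square type* if $\nu<0$. We call $D$ a *translation net* if $v=n^2$ and $D\cup\{0\}$ is a union of subgroups of order $n$ that meet pairwise trivially.

Two-weight codes over fields give PDSs of prime-power order. Codes over rings could give other orders, and Byrne, Kiermaier and Sneyd [BKS] searched for such examples; see also [Ho]. The underlying question is which strongly regular graphs occur on abelian groups whose order is not a prime power.

### Previous results

The known restrictions include the following.

* Ma [Ma1, Ma2] proved divisibility conditions, and showed that a PDS restricts to a PDS on each Hall subgroup of odd index.
* De Winter and Wang settled the orders $4p^2$ and $8p^3$ [DW1, DW2].
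* Wang [W1] showed that Paley parameters force $v$ to be a prime power, $m^4$ or $9m^4$.
* Assuming Latin or negative Latin square type, Wang [W2] confined $r$ to a union of intervals. This is effective when $\sqrt v$ has two coprime factors of very different sizes.

The known examples include translation nets, reversible Hadamard difference sets, and McFarland's $(4000,775,150)$ difference set [Ma1]. Polhill [Po] constructed Paley type sets of orders $m^4$ and $9m^4$ for all odd $m>1$. Momihara [Mo] constructed sets of type $(-n,-j(n-1)/d)$ for $n=\prod q_i^2$, where the $q_i\equiv-1\pmod{2d}$ are prime powers. He also obtained a family of Latin square type.

### New results

The main theorem assumes nothing about the parameters or the Sylow subgroups. Write $n_p$ for the $p$-part of $n$.

**Theorem 1.** *Let $D$ be a primitive PDS in an abelian group whose order $v$ has at least three distinct odd prime divisors.*

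**(a)** *We have $v/(\theta-\tau)^2=2^k$ for some $k\in\mathbb Z$. In particular, the odd part of $v$ is a square.*

**(b)** *Suppose $v$ is odd, so that $v=n^2$. For primes $p\mid n$, put $\nu_p=n_p$ if $p\geq5$ and $\nu_3=\pm n_3$, and let $\nu=\prod\nu_p$. For a suitable choice of the sign, there is a rational $\alpha\in[0,1]$ with*
$$\alpha(\nu_p-1)\in(p-1)\mathbb Z\quad\text{for all }p\mid n$$
*such that $D$ has type*
$$\bigl(-\nu,\,-\alpha(\nu-1)\bigr)\qquad\text{or}\qquad\bigl(\nu,\ \alpha(\nu-1)+s\bigr).$$
*In the second case $s\in\mathbb Z$, and $\alpha(\nu_p-1)+s$ lies between $0$ and $\nu_p+1$ inclusive for all $p\mid n$.*

**(c)** *Suppose $v=n^2$ is odd and the numbers $(n_p-1)/(p-1)$, for primes $p\ge5$ dividing $n$, have greatest common divisor $1$. Then $D$ or its complement is a translation net. This applies whenever $p^3\nmid v$ for one such $p$.*

The next theorem realizes the entire range of $s$. Let $n_0=\min_{p\mid n}n_p$.

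**Theorem 2.** *Let $n>1$ be odd and $d\ge2$. Suppose that for each prime $p\mid n$, either*

* *$d=2$ and $n_p$ is a square, or*
* *$n_p\equiv1\pmod{2d}$ and some power of $p$ is $-1$ modulo $2d$.*

*Then $\bigoplus_{p\mid n}\mathbb F_{n_p^2}$ contains sets of the types*
$$\Bigl(n,\ \frac{j(n-n_0)}d+i\Bigr)\quad\text{and}\quad\Bigl(-n,\,-\frac{j(n-1)}d\Bigr)\qquad(0\le j\le d,\ \ 0\le i\le n_0+1).$$

The negative types are due to Polhill ($d=2$) and Momihara. What is added here is the full range of $i$.

**Corollary 3.** *Let $n$ be prime to $6$ with at least three prime divisors, and let*
$$e=\gcd_{p\mid n}\frac{n_p-1}{p-1}.$$
*Every primitive abelian PDS of order $n^2$ has type*
$$\Bigl(n,\ \frac{j(n-n_0)}e+i\Bigr)\quad\text{or}\quad\Bigl(-n,\,-\frac{j(n-1)}e\Bigr)\qquad(0\le j\le e,\ \ 0\le i\le n_0+1).$$
*Conversely, let $d$ be the reduced denominator of $j/e$. These types all occur if $d\le2$, or if every prime $p\mid n$ has a power congruent to $-1$ modulo $2d$. In particular, the list is exact when $e\le2$.*

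*Proof.* In Theorem 1(b) we have $\alpha=j/e$, and we put $i=\alpha(n_0-1)+s$. For the converse with $d=1$, use translation nets and their complements. If $d\ge2$, then $d(p-1)\mid n_p-1$. So $n_p\equiv1\pmod{2d}$, and $n_p$ is a square when $d=2$. Theorem 2 applies. ∎

For example, let $n=(5\cdot7\cdot11)^2=148225$. The parameters of primitive abelian PDSs of order $n^2$ are exactly the types $(n,r)$ with
$$r\in[2,26]\cup[74100,74126]\cup[148200,148224].$$

To prove Theorem 1 we restrict $D$ to many Hall subgroups at once. The parameters of the restrictions turn out to be affine functions of their eigenvalue gaps. Parseval's identity then becomes a linear relation among five multiplicative functions of the subgroup, and three primes force that relation to degenerate.

## 2. Sign pairs and their restrictions

Write the character group $\widehat G$ additively and put $\hat f(\chi)=\sum_xf(x)\chi(x)$. Let $1_S$ be the indicator of $S$ and $1_0$ that of $\{0\}$. Put $S^\#=S\setminus\{0\}$, and let $G_p$ be the Sylow $p$-subgroup.

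Let $\delta,\delta^*$ be integers with $\delta\delta^*=|G|>1$. A **sign pair** with these constants consists of integer-valued functions $A$ on $G$ and $A^*$ on $\widehat G$, both equal to $\pm1$ away from $0$, such that $\hat A=\delta A^*$. Put $X=A(0)$ and $X^*=A^*(0)$.

By Galois conjugation, $A$ and $A^*$ are invariant under multiplication by integers prime to $|G|$. Such multipliers can be chosen independently on the Sylow subgroups. In particular $A$ is even, so $\widehat{A^*}=\delta^*A$ and the definition is symmetric. Parseval's identity reads
$$\frac{X^2-1}{\delta}-\delta=\frac{X^{*2}-1}{\delta^*}-\delta^*.\tag{1}$$

For the rest of this section, $D$ is a primitive PDS in $G$ and $v$ is not a prime power. The first lemma is standard; compare [Ma1].

**Lemma 4.** *There is a sign pair with $\delta=\theta-\tau$ and $A=2\cdot1_D-1$ on $G^\#$. It has the following properties.*

1. *$X\ne\pm\delta\pm1$ and $X^*\ne\pm\delta^*\pm1$, for all choices of signs.*
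2. *Every odd prime dividing $v$ divides both $\delta$ and $\delta^*$.*
3. *If $G=H\times K$ with coprime factors, $x\in H$ and $\eta\in\widehat K$, then $\sum_{y\in K}A(x+y)\eta(y)$ is a rational integer divisible by $\gcd(\delta,|K|)$. The dual statement holds for $A^*$.*

*Proof.* The sum $\theta+\tau$ is an integer. A character of prime order $p$ therefore puts both $\theta$ and $\tau$ in $\mathbb Q(\zeta_p)$. Using two primes shows that they are rational, hence integers.

Set $X=-\theta-\tau-1$. For $\chi\ne0$ we get $\hat A(\chi)=2\chi(D)+1+X=\pm\delta$. Put $A^*=\hat A/\delta$ and $\delta^*=v/\delta$. For $x\neq0$, inversion gives
$$\delta^*A(x)=X^*+1+2\sum_{\chi\ne0,\ A^*(\chi)=1}\overline{\chi(x)}.$$
Subtracting two such equations with opposite values of $A(x)$ shows that $\delta^*\in\mathbb Z$. It follows that $X^*\in\mathbb Z$.

(1) We have $\delta+X=-2\tau-1\ge3$ and $\delta-X=2\theta+1\ge3$. Also, $X=\pm\delta\pm1$ holds exactly when the left side of equation (1) is $\pm2$. So the statement for $X^*$ follows from that for $X$.

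(2) Suppose $p\nmid\delta^*$. For nonzero $x,x'$ in one coset of $G_p$, inversion gives $\delta^*A(x)\equiv\delta^*A(x')$ modulo a prime ideal over $p$. Hence $A(x)=A(x')$. Thus $A$ is the sum of $(X\pm1)1_0$ and a $G_p$-periodic function. A character nontrivial on $G_p$ gives $X\pm1=\pm\delta$, a contradiction. The argument for $\delta$ is symmetric.

(3) The sum is rational by multiplier invariance. Multiplied by $|H|$, it equals $\delta\sum_{\chi\in\widehat H}A^*(\chi+\eta)\overline{\chi(x)}$, which is $\delta$ times an algebraic integer. ∎

Factor $\delta=\prod\delta_p$ and $\delta^*=\prod\delta_p^*$ into prime powers, so that $\delta_p\delta_p^*=v_p$. If $v$ is odd, put $\delta_2=\delta_2^*=1$. If $3\mid v$, we allow ourselves to negate $\delta_3$, $\delta_3^*$ and $A^*$ simultaneously. This gives another sign pair, and properties 1–3 persist.

The next two lemmas are a form of Ma's restriction theorem [Ma2] that keeps track of intersections with cosets. The orbit congruence is that of Leung, Ma and Schmidt [LMS].

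**Lemma 5.** *After this sign change, if necessary, the following holds for every odd prime $p\mid v$. Write $G=H\times G_p$. There are even integers $u_p,u_p^*$ such that, for all $x\in H^\#$ and $\chi\in\widehat H^\#$,*
$$\sum_{y\in G_p}A(x+y)=\delta_p\bigl(A(x)+u_p^*\bigr),\qquad\sum_{\eta\in\widehat{G_p}}A^*(\chi+\eta)=\delta_p^*\bigl(A^*(\chi)+u_p\bigr).\tag{2}$$
*Moreover, $h_p=(u_p^*+\delta_p^*-1)/2$ is divisible by $p-1$, and*
$$|D\cap(x+G_p)|=\delta_p\bigl(h_p+1_D(x)\bigr)\qquad(x\in H^\#).\tag{3}$$

*Proof.* Define functions on all of $H$ and $\widehat H$ by
$$W(x)=\frac1{\delta_p}\sum_{y\in G_p}A(x+y),\qquad W^*(\chi)=\frac1{\delta_p^*}\sum_{\eta\in\widehat{G_p}}A^*(\chi+\eta).$$
They are integer-valued by Lemma 4. Let $B,B^*$ be the restrictions of $A,A^*$ to $H,\widehat H$, and let $\gamma=\delta/\delta_p$. Then
$$\widehat W=\gamma B^*,\qquad\widehat B=\gamma W^*.\tag{4}$$

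The subgroup of order $p-1$ in $(\mathbb Z/v_p)^\times$ acts freely on $G_p^\#$ and preserves $y\mapsto A(x+y)$. For $x,x'\in H^\#$, each difference $A(x+y)-A(x'+y)$ is even. Since $\delta_p$ is odd and $\delta_p\equiv1\pmod{p-1}$, we obtain
$$W(x)-W(x')\equiv B(x)-B(x')\pmod{2(p-1)}.\tag{5}$$
In particular, $|W(x)-W(x')|\ge|B(x)-B(x')|$. The same statements hold for $W^*$ and $B^*$.

Let $V(f)=\sum_{x,x'\ne0}|f(x)-f(x')|^2$. This is $2(|H|-1)$ times the squared distance from $f$ to the span of $1$ and $1_0$. The Fourier transform maps that span onto its counterpart, so $V(\hat f)=|H|V(f)$. By (4),
$$|H|V(W)=\gamma^2V(B^*)\le\gamma^2V(W^*)=|H|V(B)\le|H|V(W).$$
Equality therefore holds term by term. So, away from $0$,
$$W=\varepsilon B+\text{const},\qquad W^*=\varepsilon^*B^*+\text{const},\qquad\varepsilon,\varepsilon^*\in\{\pm1\}.$$

If $V(B)=0$, take both signs to be $+1$. Otherwise, reading (4) modulo the span of $1$ and $1_0$ gives $\varepsilon=\varepsilon^*$. For $p\ge5$, congruence (5) forces $\varepsilon=1$. For $p=3$, which we treat first, the sign change negates $W$ and $B^*$ and fixes $W^*$ and $B$. So we can arrange $\varepsilon=1$ there too. This proves (2). The constants are even because the sums in (2) are odd.

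Formula (3) restates the first equation of (2). Counting orbits gives $|D\cap(x+G_p)|\equiv1_D(x)\pmod{p-1}$, so $p-1\mid h_p$. ∎

For a set $I$ of odd primes dividing $v$, put
$$H_I=G_2\times\prod_{p\in I}G_p,\qquad\delta_I=\delta_2\prod_{p\in I}\delta_p,\qquad\delta_I^*=\delta_2^*\prod_{p\in I}\delta_p^*.$$

**Lemma 6.** *If $H_I\neq0$, there is a unique sign pair on $H_I$ with constants $\delta_I,\delta_I^*$ that agrees with $A,A^*$ away from $0$. Its values $X_I,X_I^*$ at $0$ satisfy*
$$X_{I\cup\{p\}}=X_I+\delta_Iu_p,\qquad X^*_{I\cup\{p\}}=X_I^*+\delta_I^*u_p^*\qquad(p\notin I).\tag{6}$$
*If $v$ is odd and $\ell\ne p$ are primes dividing $v$, then, writing $X_\ell$ for $X_{\{\ell\}}$,*
$$X_\ell-u_\ell=X_p^*-u_p^*.\tag{7}$$

*Proof.* Uniqueness holds because the transform of a nonzero multiple of $1_0$ is not supported at $0$.

For existence, use downward induction on $I$. Let $J=I\cup\{p\}$. From the sign pair on $H_J=H_I\times G_p$, form $W$ and $B^*$ as in the previous proof. By (2), $W-u_p^*$ agrees with $A$ on $H_I^\#$. Its transform is $\delta_I(B^*-\delta_I^*u_p^*1_0)$. So the values
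$$X_I=W(0)-u_p^*,\qquad X_I^*=X_J^*-\delta_I^*u_p^*$$
give the required Fourier relation. The symmetric argument and uniqueness give $X_I=X_J-\delta_Iu_p$. In particular, both values are integers.

Now let $v$ be odd and $I=\{\ell\}$. The sign pair on $G_p$ gives $\sum_{y\in G_p^\#}A(y)=\delta_pX_p^*-X_p$. Hence
$$\delta_pW(0)=X_J-X_p+\delta_pX_p^*=\delta_p(u_\ell+X_p^*).$$
Since $W(0)=X_\ell+u_p^*$, this is (7). ∎

## 3. Proof of Theorem 1

### The parameters are affine

Suppose first that $v$ is odd. Since there are at least three primes, (7) forces all the numbers $X_p-u_p$ and $X_p^*-u_p^*$ to be equal. Define $X_\emptyset=X^*_\emptyset$ to be their common value. Then (6) and (1) also hold for $I=\emptyset$. If $v$ is even, they already hold for $I=\emptyset$.

Computing $X_{\{p,\ell\}}$ from (6) in two orders gives
$$(\delta_p-1)u_\ell=(\delta_\ell-1)u_p.$$
By Lemma 4, $|\delta_p|,|\delta_p^*|\ge3$ for odd $p\mid v$. So there is a rational $\xi$ with $u_p=\xi(\delta_p-1)$ for all such $p$. Likewise $u_p^*=\xi^*(\delta_p^*-1)$. By (6), there are constants $c,c^*$ such that
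$$X_I=\xi\delta_I+c,\qquad X_I^*=\xi^*\delta_I^*+c^*\qquad\text{for all }I.\tag{8}$$
Put $a=\xi^2-1$ and $b=c^2-1$, and define $a^*,b^*$ similarly. Substituting (8) in (1) gives
$$a\delta_I+\frac b{\delta_I}+2\xi c=a^*\delta_I^*+\frac{b^*}{\delta_I^*}+2\xi^*c^*\qquad\text{for all }I.\tag{9}$$

### Part (a)

We show that $\delta_p=\delta_p^*$ for every odd $p$. This gives $v/\delta^2=\delta_2^*/\delta_2$, as required.

Given a set $J$ of odd primes dividing $v$ and numbers $z_p$ for $p\in J$, multiply (9) by $\prod_{p\in J\setminus I}(-z_p)$ and sum over $I\subseteq J$. This replaces each product $\prod_{p\in I}y_p$ by $\prod_{p\in J}(y_p-z_p)$. We can therefore remove one term with each prime in $J$.

Take $J=\{\ell,p,q\}$ and $(z_\ell,z_p,z_q)=(1,1/\delta_p,1/\delta_q^*)$. After clearing denominators we obtain
$$a\delta_2(\delta_\ell-1)(\delta_p^2-1)(v_q-1)=a^*\delta_2^*(\delta_\ell^*-1)(v_p-1)(\delta_q^{*2}-1).\tag{10}$$
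All factors other than $a,a^*$ are nonzero. Thus $a=0$ if and only if $a^*=0$.

*Case 1: $a=a^*=0$.* Suppose $\delta_p\ne\delta_p^*$. Taking $J=\{\ell,p\}$ and $(z_\ell,z_p)=(1,1/\delta_p^*)$ gives
$$b\,(1/\delta_\ell-1)(1/\delta_p-1/\delta_p^*)=0.$$
So $b=0$. Then (8) gives $X=\pm\delta\pm1$, contrary to Lemma 4.

*Case 2: $aa^*\ne0$.* Divide (10) by the same equation with $p$ and $q$ interchanged. This shows that
$$\frac{(\delta_p^2-1)(\delta_p^{*2}-1)}{(v_p-1)^2}=1-\Bigl(\frac{\delta_p-\delta_p^*}{v_p-1}\Bigr)^2$$
is independent of $p$. So is $\rho=|\delta_p-\delta_p^*|/(v_p-1)$.

Suppose $\rho>0$. Write $\{|\delta_p|,|\delta_p^*|\}=\{g_p,g_pm_p\}$, where $g_p,m_p>1$ are powers of $p$. Choose $p,q$ with $g_p<g_q$. From
$$g_p(m_p-1)(v_q-1)=g_q(m_q-1)(v_p-1)$$
we get $g_q\mid m_p-1$, and so $m_p-1>g_p$. Therefore
$$\frac1\rho=g_p+\frac{g_p^2-1}{g_p(m_p-1)}<g_p+1\le g_q<g_q+\frac{g_q^2-1}{g_q(m_q-1)}=\frac1\rho.$$
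This contradiction gives $\rho=0$ and proves (a).

### Part (b)

Now $v$ is odd. Put $\nu_p=\delta_p=\delta_p^*$ and $\alpha=(1+\xi^*)/2$. Then $h_p=\alpha(\nu_p-1)$, and this is divisible by $p-1$ by Lemma 5. For a prime $p\ge5$, formula (3) gives $-1\le h_p\le n_p$. Divisibility improves this to $0\le h_p\le n_p-1$. Hence $0\le\alpha\le1$.

By (1), $X_I^2=X_I^{*2}$. By (8),
$$X_I=\xi(\delta_I-1)+X_\emptyset,\qquad X_I^*=\xi^*(\delta_I-1)+X_\emptyset.$$
If $\xi\ne\xi^*$, it follows that $(\xi+\xi^*)(\nu_p-1)+2X_\emptyset=0$ for every $p$. The $\nu_p$ are distinct. So either $\xi=\xi^*$, or else $\xi=-\xi^*$ and $X_\emptyset=0$.

Directly from the definitions, a sign pair with $\delta=\delta^*=\nu$ and $X=X^*$ corresponds to a set of type $(\nu,(X+\nu+1)/2)$.

If $\xi=\xi^*$, then $D$ has type $(\nu,\alpha(\nu-1)+s)$ with $s=1+X_\emptyset/2$. Likewise $D\cap G_p$ has type $(\nu_p,r_p)$ with $r_p=\alpha(\nu_p-1)+s$. The denominator of $\alpha$ divides each $\nu_p-1$, and hence $\nu-1$, so $s$ is an integer. The bounds on $r_p$ follow from $0\le r_p(\nu_p-1)\le\nu_p^2-1$.

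Otherwise $X=-X^*=-\xi^*(\nu-1)$. The sign pair $(A,-A^*)$ then shows that $D$ has type $(-\nu,-\alpha(\nu-1))$. This proves (b).

### Part (c)

The hypothesis forces $\alpha\in\{0,1\}$. Passing to the complement negates $A$ and $A^*$ and replaces $\alpha$ by $1-\alpha$, so assume $\alpha=0$. Since $D\neq\emptyset$, it has type $(\nu,s)$ with $s\ne0$. The bounds in (b) give $s>0$, and then $\nu_p=n_p$ for all $p$.

Let $G=H\times K$ with coprime factors, and let $x\in H^\#$. Iterating (3) shows that
$$N=\{y\in K:x+y\in D\}$$
has $\sqrt{|K|}\,1_D(x)$ elements. Suppose $x\in D$. By Lemma 4, the character sums of $N$ are integers divisible by $|N|=\sqrt{|K|}$. Since $0\in N$, they all equal $0$ or $|N|$. By inversion, $N$ is the common kernel of the characters with sum $|N|$. So $N$ is a subgroup.

For $x\in D\cap G_p$, let $N(x)$ be this subgroup for $H=G_p$. For $q\ne p$, let $N_q(x)$ be its Sylow $q$-subgroup, which has order $n_q$. We use the following observation.

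> $(*)$ If $0\ne y\in N_\ell(x)$, then $y\in D$, $x\in N(y)$, and $N_q(x)=N_q(y)$ for every prime $q\ne p,\ell$.

Indeed, $x+y\in D$ forces $y\in D$ by the count above. Both Sylow subgroups equal $\{z\in G_q:x+y+z\in D\}$.

Fix such an $x$, and choose nonzero $y,z$ in two different Sylow subgroups of $N(x)$. By $(*)$, each of $x,y,z$ lies in the subgroups attached to the other two. For each prime $q$, those of $N_q(x),N_q(y),N_q(z)$ that are defined therefore coincide. Call this subgroup $M_q$. Then $M=\prod M_q$ has order $n$.

Let $0\ne w\in M_q$ and $q'\ne q$. One of $x,y,z$ has order prime to $qq'$, so $(*)$ gives $w\in D$ and $N_{q'}(w)=M_{q'}$. It follows that $M^\#\subseteq D$.

Every element of $D$ lies in such a subgroup $M$: take $x$ to be one of its nonzero Sylow components. If two such subgroups meet nontrivially, they share a nonzero $w$ in some $G_q$. They then agree at all primes other than $q$. Repeating the argument with another prime shows that they are equal. Hence $D$ is a translation net. ∎

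## 4. Proof of Theorem 2

We use Turyn's product [Tu], as do Polhill and Momihara. The additional step is to carry a largest possible family of subgroups through the product.

For a group of order $m^2$, let $\mathcal Ff=\hat f/m$. Put $\bar S=S\cup\{0\}$. For $S\subseteq G$, $T\subseteq\widehat G$ and a sign $\varepsilon$, write $S\xrightarrow{\varepsilon}T$ if there are colourings $c:S\to\mathbb Z_d$ and $c^*:T\to\mathbb Z_d$ such that
$$\mathcal F\bigl(1_S\cdot\psi\circ c\bigr)=\varepsilon\,1_T\cdot\psi\circ c^*$$
for every nontrivial character $\psi$ of $\mathbb Z_d$.

Relations with the same sign can be united if both their sources and their targets are disjoint. Relations on two groups can be multiplied: take Cartesian products, add the colours, and multiply the signs.

A *partial spread* is a family of subgroups $M_i$ of order $m$ meeting pairwise trivially. The annihilators $M_i^\perp$ also form one, and $\mathcal F1_{M_i}=1_{M_i^\perp}$. Let $U=\bigcup M_i$ and $U^*=\bigcup M_i^\perp$.

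* If the number of subgroups is divisible by $d$, then $U^\#\xrightarrow{+}(U^*)^\#$. Give each $M_i^\#$ one colour, and use all colours equally often.
* If the number is $1$ modulo $d$, then $U\xrightarrow{+}U^*$. Give the extra subgroup, including $0$, the colour $0$.

Let $t=(n_0+1)/2$, so that $t\equiv1\pmod d$. Call a group **good** if there are partitions $G^\#=S_0\sqcup S_1$ and $\widehat G^\#=T_0\sqcup T_1$ such that, for $b=0,1$:

1. $S_b\xrightarrow{-}T_{1-b}$.
2. $\bar S_b=U\sqcup Q$ and $\bar T_b=U^*\sqcup Q^*$, where $U,U^*$ come from a partial spread of size $t$ and $Q\xrightarrow{+}Q^*$.

Condition 2 implies $\bar S_b\xrightarrow{+}\bar T_b$.

### Each Sylow subgroup is good

Put $q=n_p$. We will split a spread of $q+1$ subgroups into two equal halves with unions $\bar S_0,\bar S_1$, and let $\bar T_0,\bar T_1$ be the unions of their annihilators. Condition 2 then holds, because $(q+1)/2-t$ is a nonnegative multiple of $d$. It remains to choose the halves so that condition 1 holds.

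*Suppose $p^f\equiv-1\pmod{2d}$ with $f$ minimal, and $q\equiv1\pmod{2d}$.* Then $p$ has order $2f$ modulo $2d$, so $q=p^{fk}$ with $k$ even. Over $\mathbb F_{p^{2f}}$, the Gauss sum of a nontrivial multiplicative character of order dividing $2d$ is $\pm p^f$. By the Davenport–Hasse theorem, the corresponding Gauss sum over $\mathbb F_{q^2}$ is $(-1)^{k-1}(\pm p^f)^k=-q$ [LN, Theorems 5.14 and 5.16].

Identify $\mathbb F_{q^2}$ with its dual by the trace. Suppose $\varphi$ vanishes at $0$, has sum zero, and is constant on the cyclotomic classes of order $2d$. Expanding it in multiplicative characters gives $\mathcal F\varphi(x)=-\varphi(1/x)$ for $x\neq0$.

Let $S_0$ be the squares and $S_1$ the nonsquares. These come from two halves of the spread of one-dimensional $\mathbb F_q$-subspaces. Giving the $d$ cyclotomic classes in $S_b$ different colours shows that $S_b\xrightarrow{-}S_b$. Finally,
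$$1_{T_0}-1_{T_1}=\mathcal F(1_{S_0}-1_{S_1})=1_{S_1}-1_{S_0},$$
so $S_b=T_{1-b}$.

*Suppose $d=2$ and $q$ is a square.* Put $r=(q-1)/4$. We use a theorem of Chen [Ch], stated in [MX, §2.2]. The elementary abelian group of order $q^2$ has a spread with two equal halves such that each $S_b$ contains a set $C$ of size $(q^2-1)/4$ whose nontrivial character sums lie in $\{r,r-q\}$. Thus, for some $C^*\subseteq\widehat G^\#$,
$$\mathcal F(1_C-r1_0)=-(1_{C^*}-r1_0).$$
The spread gives
$$\mathcal F(1_{S_b}-2r1_0)=-(1_{T_{1-b}}-2r1_0).$$
Hence $\mathcal F(2\cdot1_C-1_{S_b})=-(2\cdot1_{C^*}-1_{T_{1-b}})$. The right side is $\pm1$ on $T_{1-b}$. Since $|T_{1-b}|=|S_b|$, Parseval's identity forces it to vanish elsewhere. This is condition 1.

### A product of good groups is good

Let $G,G'$ be good, and mark the data of $G'$ with primes. Define
$$S''_b=(G\times S'_b)\cup(S_b\times\{0\}),\qquad T''_b=(T_b\times\widehat{G'})\cup(\{0\}\times T'_b).$$
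Condition 1 follows from
$$S''_b=(S_b\times\bar S'_b)\sqcup(\bar S_{1-b}\times S'_b)\xrightarrow{-}(T_{1-b}\times\bar T'_b)\sqcup(\bar T_{1-b}\times T'_{1-b})=T''_{1-b}.$$
For condition 2, write
$$\begin{aligned}\bar S''_b&=(U\times U')\sqcup(Q\times\bar S'_b)\sqcup(U\times Q')\sqcup(S_{1-b}\times S'_b),\\ \bar T''_b&=(U^*\times U'^*)\sqcup(Q^*\times\bar T'_b)\sqcup(U^*\times Q'^*)\sqcup(T_b\times T'_{1-b}).\end{aligned}$$
The last three pieces correspond under $\xrightarrow{+}$. For the first, index both partial spreads by $\mathbb Z_t$. Then
$$U\times U'=\bigcup_i(M_i\times M'_i)\ \sqcup\ \bigsqcup_{i\ne k}\bigl(M_i^\#\times(M'_k)^\#\bigr).$$
The subgroups $M_i\times M_i'$ form the required partial spread.

Choose $\kappa:\mathbb Z_t^\#\to\mathbb Z_d$ taking every value equally often, and give the $(i,k)$ block the colour $\kappa(k-i)$. The resulting function on the off-diagonal blocks equals
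$$\sum_{i\ne k}\psi(\kappa(k-i))\,1_{M_i\times M'_k},$$
because the coefficient matrix has zero row and column sums. Its transform is the same sum over the annihilators. So the off-diagonal parts also correspond under $\xrightarrow{+}$, and condition 2 holds.

### Extracting the sets

We now know that the group $G$ of Theorem 2 is good. If $S\xrightarrow{\varepsilon}T$, and $E\subseteq S$, $E^*\subseteq T$ consist of the points having one of $j$ chosen colours, then inversion on $\mathbb Z_d$ gives
$$\mathcal F\bigl(1_E-\tfrac jd1_S\bigr)=\varepsilon\bigl(1_{E^*}-\tfrac jd1_T\bigr).\tag{11}$$

The two partial spreads in condition 2 together form one of size $n_0+1$. Let $S$ be the complement of its union, and $T$ the complement of the union of its annihilators. Then $S\xrightarrow{+}T$. Moreover,
$$1_S+(n-n_0)1_0=1+n1_0-\sum_M1_M$$
has transform $1_T+(n-n_0)1_0$. Let $D$ be the union of $E$ and $i$ of the sets $M^\#$, and put $r=j(n-n_0)/d+i$. By (11),
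$$\mathcal F(1_D+r1_0)=1_{D^*}+r1_0$$
for a set $D^*\subseteq\widehat G^\#$. So $D$ has type $(n,r)$.

Condition 1 gives $G^\#\xrightarrow{-}\widehat G^\#$. Combining (11) with $\mathcal F(1-n1_0)=-(1-n1_0)$ gives a set of type $(-n,-j(n-1)/d)$. ∎

## 5. Two further questions answered

### A question of Wang

Wang [W2] asked whether an abelian PDS of type $(-3q,-(3q+1)/4)$ exists when $q=p^{2k}$, $k$ is odd, and $p\equiv1\pmod4$ is prime.

**Proposition 7.** *No such PDS exists.*

*Proof.* Section 2 needs only two primes. With $\delta=\delta^*=3q$, the parameters give $X^*=-3(q-1)/2$. By (6) and the definition of $h_p$,
$$X_3^*=\pm6\bigl((q-1)/4-h_p\bigr).$$
The numbers $\delta_3X_3^*-X_3$ and $\delta_3X_3-X_3^*$ are each sums of eight signs, so $|X_3^*|\le4$. Hence $h_p=(q-1)/4$. But $(q-1)/(p-1)\equiv2k\equiv2\pmod4$, so $p-1\nmid h_p$. This contradicts Lemma 5. ∎

### Two-weight codes over rings

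Let $R$ be a finite Frobenius ring with generating character $\chi$. Its normalized homogeneous weight is
$$w(x)=1-\frac1{|R^\times|}\sum_{u\in R^\times}\chi(xu).$$
A left linear code $C\le R^N$ is *regular* if each coordinate projection maps $C$ onto $R$. Every example found in [BKS] had prime-power order. This always holds.

**Proposition 8.** *If $C$ is regular and its nonzero words have exactly two weights $w_1<w_2$, then $|R|$ and $|C|$ are prime powers.*

*Proof.* Otherwise $R=R_1\times R_2$ with nonzero factors of coprime orders. Then $C=C_1\oplus C_2$, where each coordinate maps $C_j=R_jC$ onto $R_j$. Since $\chi$ is nontrivial on $R_j$, the average weight on every coset of $C_j$ is $N$.

In a coset not containing $0$, the proportion of words of weight $w_1$ is therefore $\pi=(w_2-N)/(w_2-w_1)$. Both $\pi|C_1|$ and $\pi|C_2|$ are integers, so $\pi\in\{0,1\}$. Every word outside $C_1\cap C_2=\{0\}$ then has weight $N$, a contradiction. ∎

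This eliminates 70 of the 82 parameter sets left open in [BKS], namely all except those of orders $729$ and $1024$. Without regularity other orders do occur. For a primitive PDS $D$ from Theorem 2, let $m$ be the exponent of the group. Evaluating $\operatorname{Hom}(G,\mathbb Z_m)$ on $D$ gives a $\mathbb Z_m$-linear code with nonzero weights $|D|-\theta$ and $|D|-\tau$.

## 6. What remains open

Theorem 1 does not cover odd orders with exactly two prime divisors. Some hypothesis on the primes is needed, since McFarland's example has $v=4000$ and $\theta-\tau=50$. For even orders with three odd prime divisors, we do not know whether $k\neq0$ can occur in Theorem 1(a). We also do not decide existence for the denominators not covered by Corollary 3.
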